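\documentclass[letterpaper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfF}{\mathbf{F}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\UD}{\mathrm{UD}}
\newcommand{\bi}{\leftrightarrow}
\DeclareMathOperator{\sgn}{sign}

\title[Positivity via permutations]{Positivity for Gaussian Graphical Models via Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In a Gaussian graphical model, each subdeterminant of the covariance matrix is a rational function of parameters attached to a graph. Draisma, Sullivant, and Talaska expanded its numerator and denominator without cancellation and found the coefficients to be signed powers of two. We give a short, self-contained proof of their theorem for all directed graphs. A trek flow is a pair of permutations $(p,q)$, and passing to another trek flow with the same monomial merely reverses some cycles of $p^{-1}q$.
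\end{abstract}

\maketitle

\section{Introduction}\label{sec:Introduction}

A Gaussian graphical model describes normal random variables that depend linearly on one another along the edges of a graph. Many statistical properties of such a model, conditional independence among them, are expressed by subdeterminants $\det\Sigma_{A,B}$ of its covariance matrix. One would therefore like to read these subdeterminants off the graph.

The trek separation theorem \cite{STD} decides which of them vanish identically. Draisma, Sullivant, and Talaska \cite{DST} went on to compute the others, as quotients of signed sums over \emph{self-avoiding trek flows}. They showed that trek flows with a common monomial have a common sign, and that there are $2^c$ of them, where $c$ is the number of \emph{up-down cycles}. Their proof brings the graph into a normal form by a sequence of modifications, finds a basis for a space of edge colorings, and then controls the sign by an inductive computation with partial bijections. It also quotes the path determinant formula of Lalonde and Talaska \cite{Lalonde,Talaska}. The result is applied in \cite{Draisma,DZ}, and we know of no other proof of it.

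Here we encode the two halves of a trek flow as permutations $p$ and $q$ of the vertex set. The monomial forgets only which of $p(v),q(v)$ is which. Exchanging these values on a set of vertices yields two permutations again exactly when that set is a union of cycles of $p^{-1}q$, and the exchange reverses those cycles. This accounts for the power of two and for the sign at once, with no normal form and no induction. The same encoding proves the path determinant formula, so that we need only basic facts about determinants, including the Cauchy--Binet formula.

The ingredients are familiar. Counting the ways to split a union of two matchings by its cycles is standard for double dimers \cite{Kenyon}. Danilov, Karzanov, and Koshevoy \cite{DKK} do this for pairs of flows in planar networks, and a similar count for products of determinants occurs in \cite{BK}. Reversing the cycles of a permutation is the idea behind Harary's expansion of a symmetric determinant \cite{Harary}. The link between path determinants and Jacobi's identity appears in \cite{Lalonde}; see also \cite{CT} for an algebraic proof of the path formula. The Cauchy--Binet step comes from \cite{STD}, and it is combined with Jacobi's identity in \cite{DN} to derive trek separation for cyclic graphs. Our contribution is to observe that both the sign and the up-down cycles of a trek flow can be read from the single permutation $p^{-1}q$.

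Section~\ref{sec:Gaussian} introduces the model, and Section~\ref{sec:Results} states the results of \cite{DST}, with a supplement on bidirected edges. Section~\ref{sec:Paths} translates flows into permutations. The proofs are completed in Section~\ref{sec:Proofs}.

\section{Gaussian Graphical Models}\label{sec:Gaussian}

Let $G=(V,D)$ be a finite directed graph with no loops or multiple edges. Directed cycles, including those of length two, are allowed. Let $\Lambda$ be the $V\times V$ matrix with an indeterminate $\lambda_{uv}$ in position $(u,v)$ for each edge $u\to v$ and zeros elsewhere. Let $\Omega$ be diagonal with indeterminate entries $\omega_{vv}$. The matrix $M=I-\Lambda$ is invertible over the field of rational functions, since $\det M$ has constant term $1$. The covariance matrix of the model is
\[
\Sigma=M^{-T}\,\Omega\,M^{-1}.
\]
A \emph{mixed graph} also has bidirected edges $u\bi v$, each of which contributes an indeterminate $\omega_{uv}=\omega_{vu}$ to $\Omega$. These occur only in Proposition~\ref{prop:Mixed}; elsewhere $\Omega$ is diagonal.

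Throughout, $A=\{a_1,\dots,a_k\}$, $B=\{b_1,\dots,b_k\}$, and $S=\{s_1,\dots,s_k\}$ are $k$-subsets of $V$, ordered as written. They may overlap, and $k=0$ is allowed, with the empty determinant equal to $1$. We write $\Sigma_{A,B}$ for the submatrix with rows $A$ and columns $B$. A \emph{path} is directed and repeats no vertex. It may be \emph{empty}, that is, consist of a single vertex.

\section{Results}\label{sec:Results}

We describe the acyclic case first because it is easier to picture. It needs no separate proof.

\subsection{Directed acyclic graphs}

A \emph{trek} from $a$ to $b$ consists of a left path from some vertex $s$ to $a$ and a right path from $s$ to $b$. Its monomial is $\omega_{ss}$ times the edge variables along both paths. A \emph{trek system without sided intersection} $\bfT$ joins $A$ bijectively to $B$ by $k$ treks whose left paths are pairwise vertex-disjoint, as are their right paths. Its sign is that of the bijection, and $m_\bfT$ is the product of the $k$ monomials.

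Now walk along the edges that only one side uses, going down left paths and up right paths, and changing sides whenever the other side is met. The closed tours so obtained are the up-down cycles of $\bfT$, and they form a set $\UD(\bfT)$. For acyclic $G$, the formula of \cite[Corollary 3.5]{DST} is
\begin{equation}\label{eq:Acyclic}
\det\Sigma_{A,B}=\sum_{\bfT}\sgn(\bfT)\,2^{|\UD(\bfT)|}\,m_\bfT,
\end{equation}
where one such system $\bfT$ is chosen for each monomial that occurs.

\subsection{General directed graphs}

In general, the paths are accompanied by cycles. The next three definitions are those of \cite{DST}.

\begin{defn}
A \emph{self-avoiding flow} $\bfF$ from $S$ to $A$ consists of paths from $s_i$ to $a_{\pi(i)}$ for $i=1,\dots,k$, where $\pi$ is a permutation, and a set $\bfC$ of simple directed cycles of $G$. All these paths and cycles must be pairwise vertex-disjoint. We set $\sgn(\bfF)=\sgn(\pi)(-1)^{|\bfC|}$. We write $|\bfF|$ for the number of edges of $\bfF$ and $m_\bfF$ for the product of their variables.
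\end{defn}

\begin{defn}
A \emph{self-avoiding trek flow} $\bfT=(\bfF_L,\bfF_R)$ from $A$ to $B$ consists of self-avoiding flows from a common set $S$ of \emph{tops} to $A$ and to $B$, respectively. Its sign and monomial are
\[
\sgn(\bfT)=\sgn(\bfF_L)\sgn(\bfF_R),\qquad
m_\bfT=m_{\bfF_L}\,m_{\bfF_R}\prod_{s\in S}\omega_{ss}.
\]
These trek flows form a set $\calt(A,B)$, on which $\bfT\sim\bfT'$ means $m_\bfT=m_{\bfT'}$.
\end{defn}

The ordering of $S$ does not affect $\sgn(\bfT)$, and we fix one ordering for each possible set of tops. From now on we omit the word ``self-avoiding''.

\begin{defn}\label{def:UD}
Given a trek flow $\bfT$, let $E$ consist of the edges that lie in exactly one of $\bfF_L$ and $\bfF_R$. Form a digraph $\Gamma$ on the vertex set $E$ by the following rules, drawing no arrow if the named target does not exist.
\begin{enumerate}
\item A left edge $x\to y$ points to the edge of $\bfF_R$ entering $y$ if $\bfF_R$ visits $y$, and otherwise to the edge of $\bfF_L$ leaving $y$.
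\item A right edge $x\to y$ points to the edge of $\bfF_L$ leaving $x$ if $\bfF_L$ visits $x$, and otherwise to the edge of $\bfF_R$ entering $x$.
\end{enumerate}
The vertex sets of the directed cycles of $\Gamma$ are the \emph{up-down cycles} of $\bfT$. They form the set $\UD(\bfT)$.
\end{defn}

The main result of \cite{DST} consists of the following three statements, which are Theorems 3.9 and 3.11 and Corollary 3.12 there.

\begin{thm}[Positivity]\label{thm:Positivity}
If $\bfT\sim\bfT'$ in $\calt(A,B)$, then $\sgn(\bfT)=\sgn(\bfT')$.
\end{thm}

\begin{thm}[Power of two]\label{thm:PowerOfTwo}
The equivalence class of any $\bfT\in\calt(A,B)$ has exactly $2^{|\UD(\bfT)|}$ elements.
\end{thm}

\begin{cor}[Cancellation-free formula]\label{cor:Formula}
For every directed graph $G$,
\[
\det\Sigma_{A,B}=
\frac{\sum_{[\bfT]\in\calt(A,B)/\sim}\sgn(\bfT)\,2^{|\UD(\bfT)|}\,m_\bfT}
{\sum_{[\bfT]\in\calt(\emptyset,\emptyset)/\sim}\sgn(\bfT)\,2^{|\UD(\bfT)|}\,m_\bfT}.
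\]
\end{cor}

When $G$ is acyclic, trek flows are the same as trek systems without sided intersection, and the denominator is $1$. This gives \eqref{eq:Acyclic}.

\subsection{Mixed graphs}

In \cite{DST}, bidirected edges are removed by subdividing them. However, the rule in \cite[Proposition 2.5]{DST} for recovering an expansion by deleting monomials can lose terms: for the graph $1\bi2$ it returns $\omega_{11}\omega_{22}$ in place of $\det\Sigma=\omega_{11}\omega_{22}-\omega_{12}^2$. We therefore add a direct proof that the powers of two persist. The statements above do not depend on it.

\begin{prop}\label{prop:Mixed}
For every mixed graph, $(\det M)^2\det\Sigma_{A,B}$ is a polynomial in which each nonzero coefficient has the form $\pm2^c$.
\end{prop}

\section{Determinants of path matrices via permutations}\label{sec:Paths}

Let $\bfF$ be a flow from $S$ to $A$. We \emph{pad} it by placing a loop $v\to v$ at every vertex that it does not visit. Each $v\notin S$ is then entered by exactly one edge of the padded flow, and we call the tail of this edge $p_\bfF(v)$. On $S$ we set $p_\bfF(s_i)=a_i$.

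Call a permutation $p$ of $V$ \emph{admissible} for $(S,A)$ if $p(s_i)=a_i$ for all $i$ and if, for each $v\notin S$, either $p(v)=v$ or $p(v)\to v$ is an edge of $G$.

\begin{lemma}\label{lem:Encode}
The map $\bfF\mapsto p_\bfF$ is a bijection from the flows from $S$ to $A$ onto the permutations admissible for $(S,A)$, and $\sgn(\bfF)=(-1)^{|\bfF|}\sgn(p_\bfF)$.
\end{lemma}

\begin{proof}
Add the $k$ arrows $a_i\to s_i$ to the padded flow. Every vertex now has one incoming and one outgoing arrow, and these are the arrows $p_\bfF(v)\to v$. So $p_\bfF$ is an admissible permutation. Conversely, if $p$ is admissible, the arrows $p(v)\to v$ form disjoint cycles covering $V$. Deleting the arrows $a_i\to s_i$ leaves $k$ disjoint, possibly empty, paths from $S$ to $A$, together with loops and cycles of $G$. This is a padded flow, and the two constructions are mutually inverse.

Suppose the permutation $\pi$ of $\bfF$ has $c$ cycles, counting fixed points. The added arrows then join the paths of $\bfF$ into $c$ cycles. Thus $p_\bfF$ has $c+|\bfC|$ cycles on the $|\bfF|+k$ vertices visited by $\bfF$, and it fixes all other vertices. Its sign is $(-1)^{|\bfF|+(k-c)-|\bfC|}=(-1)^{|\bfF|}\sgn(\bfF)$.
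\end{proof}

Permutations with prescribed values also index the terms in the following form of Jacobi's identity.

\begin{lemma}\label{lem:Jacobi}
Let $K$ be an invertible matrix with rows and columns indexed by a finite set $W$, and let $X=\{x_1,\dots,x_k\}$ and $Y=\{y_1,\dots,y_k\}$ be $k$-subsets of $W$. Then
\[
\det K\cdot\det (K^{-1})_{X,Y}=\sum_p\sgn(p)\prod_{w\notin X}K_{p(w),w},
\]
where $p$ runs over the permutations of $W$ with $p(x_i)=y_i$ for all $i$.
\end{lemma}

\begin{proof}
The sum is the Leibniz expansion of $\det K'$, where $K'$ is $K$ with each column $x_i$ replaced by the unit vector $e_{y_i}$. Column $x_i$ of $K^{-1}K'$ is column $y_i$ of $K^{-1}$, and the columns outside $X$ are those of the identity matrix. Hence $\det(K^{-1}K')=\det(K^{-1})_{X,Y}$.
\end{proof}

Take $K=M$, $X=S$, and $Y=A$. The nonzero terms are those of the admissible permutations, and the term of $p_\bfF$ is $\sgn(p_\bfF)(-1)^{|\bfF|}m_\bfF$. Lemma~\ref{lem:Encode} therefore gives the formula of Lalonde and Talaska:
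\begin{equation}\label{eq:Paths}
\det M\cdot\det(M^{-1})_{S,A}=\sum_{\bfF\text{ from }S\text{ to }A}\sgn(\bfF)\,m_\bfF .
\end{equation}

\section{Proofs of the main results}\label{sec:Proofs}

We begin by reducing the formula to the two theorems.

\begin{proof}[Proof of Corollary~\ref{cor:Formula} from Theorems~\ref{thm:Positivity} and~\ref{thm:PowerOfTwo}]
As $\Omega$ is diagonal, the Cauchy--Binet formula gives
\[
\det\Sigma_{A,B}=\sum_{|S|=k}\det(M^{-1})_{S,A}\,\det(M^{-1})_{S,B}\prod_{s\in S}\omega_{ss}.
\]
By \eqref{eq:Paths}, it follows that $(\det M)^2\det\Sigma_{A,B}=\sum_{\bfT\in\calt(A,B)}\sgn(\bfT)m_\bfT$. Divide this identity by its special case $A=B=\emptyset$, and collect equal monomials using the two theorems.
\end{proof}

By Lemma~\ref{lem:Encode}, a trek flow $\bfT$ with tops $S$ is the same thing as a pair $(p,q)$ of permutations admissible for $(S,A)$ and $(S,B)$, respectively. Fix $\bfT$ and put
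\[
\rho=p^{-1}q,\qquad N=\{v\in V\setminus S : p(v)\neq q(v)\}.
\]
If $d$ is the degree of $m_\bfT$ in the edge variables, the same lemma gives
\begin{equation}\label{eq:Sign}
\sgn(\bfT)=(-1)^d\sgn(\rho).
\end{equation}
Call a cycle of $\rho$ \emph{free} if it lies in $N$, that is, if it avoids $S$ and is not a fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:Positivity}]
Knowing $m_\bfT$ is equivalent to knowing $S$ and, for each $v\notin S$, the multiset $\{p(v),q(v)\}$. Indeed, the multiplicity of $u\neq v$ in this multiset is the exponent of $\lambda_{uv}$, and $v$ itself fills the remaining places.

Consequently, every trek flow equivalent to $\bfT$ is a pair $(p',q')$ obtained by exchanging $p(v)$ and $q(v)$ for all $v$ in a unique subset $U$ of $N$. Conversely, such an exchange gives an equivalent trek flow whenever $p'$ and $q'$ are permutations, since the other conditions of admissibility are unaffected.

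The image of $p'$ is $q(U)\cup p(V\setminus U)$. So $p'$ is a permutation if and only if $q(U)=p(U)$, and the same holds for $q'$. This condition says that $\rho(U)=U$, that is, that $U$ is a union of free cycles. When it holds,
\[
(p')^{-1}q'=
\begin{cases}
q^{-1}p=\rho^{-1}&\text{on }U,\\
p^{-1}q=\rho&\text{on }V\setminus U.
\end{cases}
\]
This permutation has the same cycle lengths as $\rho$. By \eqref{eq:Sign}, the two trek flows have the same sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PowerOfTwo}]
We have just matched the trek flows equivalent to $\bfT$ with the sets of free cycles. It remains to match the free cycles with the up-down cycles.

The edges, loops included, that lie in exactly one of the two padded flows are the left edges $\ell_v=(p(v)\to v)$ and the right edges $r_v=(q(v)\to v)$ for $v\in N$. Form a digraph $\widehat\Gamma$ on them. Each left edge points to the right edge with the same head, and each right edge points to the left edge with the same tail, if there is one. (Such a target is never a shared edge, because two edges of one padded flow have different heads and different tails.) Thus $\ell_v$ points to $r_v$, and $r_v$ points to $\ell_w$ exactly when $p(w)=q(v)$, that is, when $w=\rho(v)$. So the directed cycles of $\widehat\Gamma$ correspond to the free cycles of $\rho$.

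Now compare $\widehat\Gamma$ with Definition~\ref{def:UD}. The rules agree on $E$ except in the two ``otherwise'' cases. If $\bfF_R$ misses $y$, then in $\widehat\Gamma$ a left edge $x\to y$ points to the right loop at $y$, which points to the edge of $\bfF_L$ leaving $y$, if any. If $\bfF_L$ misses $x$, then a right edge $x\to y$ points to the left loop at $x$, which points to the edge of $\bfF_R$ entering $x$. Hence $\Gamma$ is $\widehat\Gamma$ with the padding loops skipped. No padding loop points to another, so the directed cycles of the two digraphs correspond bijectively.
\end{proof}

This completes the proof of the main result. For mixed graphs we reverse the cycles of a single permutation on two copies of $V$, in the manner of \cite{Harary}.

\begin{proof}[Proof of Proposition~\ref{prop:Mixed}]
Let $V'=\{v':v\in V\}$ be a copy of $V$, and consider the symmetric matrices on $V\sqcup V'$ given by
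\[
K=\begin{pmatrix}0&M\\ M^T&-\Omega\end{pmatrix},\qquad
K^{-1}=\begin{pmatrix}\Sigma&M^{-T}\\ M^{-1}&0\end{pmatrix}.
\]
Since $\det K=(-1)^{|V|}(\det M)^2$, Lemma~\ref{lem:Jacobi} expands $(-1)^{|V|}(\det M)^2\det\Sigma_{A,B}$ over the permutations $\tau$ of $V\sqcup V'$ with $\tau(a_i)=b_i$. For a nonzero term, draw the arrows $\tau(w)\to w$. Mark the $k$ arrows $b_i\to a_i$, and forget the directions of the others. The result is a multigraph $H$ with all degrees two, a loop counting twice.

As $K$ is symmetric, $H$ determines the product $\prod_{w\notin A}K_{\tau(w),w}$. Conversely, the monomial of this product determines $H$: every unmarked edge not of the form $\{v,v'\}$ carries its own variable, and the number of edges $\{v,v'\}$ is then forced by the degree of $v$. So the terms with this monomial arise from $\tau$ by reversing cycles that contain no marked arrow. A reversal keeps the sign, and it changes $\tau$ exactly when the cycle has length at least three. The coefficient is therefore $\pm2^c$, where $c$ counts the cycles of $\tau$ that avoid $A$ and have length at least three.
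\end{proof}

We end with an example of the exchange used in the proof of Theorem~\ref{thm:Positivity}.

\begin{ex}
Let $V=\{1,\dots,6\}$, $S=\{1,2\}$, $A=\{4,5\}$, and $B=\{4,2\}$. Let $\bfF_L$ consist of the paths $1\to6\to4$ and $2\to3\to5$. Let $\bfF_R$ consist of the path $1\to5\to3\to4$ and the empty path at $2$. Both flows have sign $+1$, and their permutations are
\[
\begin{array}{c|cccccc}
v&1&2&3&4&5&6\\ \hline
p(v)&4&5&2&6&3&1\\
q(v)&4&2&5&3&1&6
\end{array}
\]
Here $d=7$ and $\rho=(2\,3)(4\,5\,6)$, in agreement with \eqref{eq:Sign}. The only free cycle is $(4\,5\,6)$. In $\widehat\Gamma$ it reads
\[
6\to4,\quad 3\to4,\quad 3\to5,\quad 1\to5,\quad 1\to6,\quad 6\to6,
\]
and skipping the loop leaves the only up-down cycle.

Exchanging the two rows in the last three columns gives the other trek flow with this monomial. Its left flow has the paths $1\to5$ and $2\to3\to4$, and has sign $-1$ because the endpoints are transposed. Its right flow has the path $1\to6\to4$, the empty path at $2$, and the cycle $3\to5\to3$, and has sign $-1$ because of that cycle. The two signs change for different reasons, but $\rho$ has only been replaced by $(2\,3)(4\,6\,5)$. The coefficient of the monomial in the numerator is $+2$.
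\end{ex}

\begin{thebibliography}{99}

\bibitem{BK} Y.~Burman and V.~Kulishov. Lie elements and the matrix-tree theorem. {\tt arXiv:2011.10340}.

\bibitem{CT} S.~Carrozza and A.~Tanasa. Pfaffians and nonintersecting paths in graphs with cycles: Grassmann algebra methods. {\tt arXiv:1611.04889}.

\bibitem{DN} F.~Dadgostari and N.~Nazemi. Equilibrium causal games: separation, identification, and the identifiability of cyclic latent states. {\tt arXiv:2607.19531}.

\bibitem{DKK} V.~I.~Danilov, A.~V.~Karzanov, and G.~A.~Koshevoy. Planar flows and Pl\"ucker's type quadratic relations over semirings. {\tt arXiv:1008.3124}.

\bibitem{Draisma} J.~Draisma. Partial correlation hypersurfaces in Gaussian graphical models. \emph{Algebraic Combinatorics} {\bf 2} (2019) 439--446.

\bibitem{DST} J.~Draisma, S.~Sullivant, and K.~Talaska. Positivity for Gaussian graphical models. \emph{Adv. in Appl. Math.} {\bf 50} (2013) 661--674. Our citations refer to the version {\tt arXiv:1210.0390}.

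\bibitem{DZ} J.~Draisma and P.~Zwiernik. Automorphism groups of Gaussian chain graph models. {\tt arXiv:1501.03013}.

\bibitem{Harary} F.~Harary. The determinant of the adjacency matrix of a graph. \emph{SIAM Review} {\bf 4} (1962) 202--210.

\bibitem{Kenyon} R.~Kenyon. Some combinatorial problems arising in the dimer model. {\tt arXiv:2401.01876}.

\bibitem{Lalonde} P.~Lalonde. A non-commutative version of Jacobi's equality on the cofactors of a matrix. \emph{Discrete Mathematics} {\bf 158} (1996) 161--172.

\bibitem{STD} S.~Sullivant, K.~Talaska, and J.~Draisma. Trek separation for Gaussian graphical models. \emph{Annals of Statistics} {\bf 38} (2010) 1665--1685.

\bibitem{Talaska} K.~Talaska. Determinants of weighted path matrices. {\tt arXiv:1202.3128}.

\end{thebibliography}

\end{document}
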